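\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\title{\bf The Picard numbers of Horikawa surfaces\\ and of genus 2 fibrations with $K^2\leq 4\chi-6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sch\"utt asked which Picard numbers occur in a given deformation class of algebraic surfaces, and he answered the question for quintics. In this note it is proved that, if $\chi\geq 4$ and $2\chi-6\leq K^2\leq 4\chi-6$, the Picard numbers of the regular minimal surfaces of general type with these invariants and a genus $2$ fibration are exactly the integers from $K^2-2\chi+8$ to $10\chi-K^2$. This determines the Picard numbers of the surfaces on the Noether line, and those of all regular minimal surfaces of general type with $\chi\geq 12$ and $K^2<\frac{8}{3}(\chi-4)$. In particular, Sch\"utt's problem is solved for infinitely many deformation classes of surfaces of general type. The examples are bidouble covers of Hirzebruch surfaces whose singularities are removed step by step.
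\end{abstract}

\blfootnote{\textbf{Mathematics Subject Classification (2020):} 14J29, 14C22, 14J27.}
\blfootnote{\textbf{Key words:} Picard number, Horikawa surfaces, Genus 2 fibrations, Bidouble covers.}

\section{Introduction}

The Picard number $\rho(X)$ of a smooth complex projective surface $X$ is the rank of its N\'eron--Severi group $NS(X)$. It satisfies $1\leq\rho(X)\leq h^{1,1}(X)$, where
\[
h^{1,1}(X)=10\chi(\OO_X)-K_X^2+2q(X).
\]
The upper bound is constant in smooth families, but the Picard number is not. This leads to the following question, which is \cite[Problem 1.1]{Schutt}: \emph{which Picard numbers occur in a given deformation class of algebraic surfaces?} As recalled there, the answer is known for surfaces with $p_g=0$, abelian surfaces, K3 surfaces and elliptic surfaces over $\PP^1$ with a section (see also \cite{Kloosterman}). Sch\"utt \cite{Schutt} solved the problem for quintics by showing that all the values $1,\ldots,45$ occur.

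\medskip

A minimal surface of general type satisfies $K^2\geq 2\chi-6$. Those on the Noether line $K^2=2\chi-6$ were classified in \cite{Horikawa1} and will be called Horikawa surfaces. They are regular, that is $q=0$, and except for two families of double planes they carry a fibration by curves of genus $2$. Earlier work on their Picard numbers concerns the extreme values. Persson \cite{Persson} found Horikawa surfaces with $\rho=h^{1,1}$ whenever $6\nmid\chi$. Using bidouble covers, Bin and Lorenzo \cite{BL1} removed this restriction and reached $\rho=h^{1,1}$ for all pairs with $2\chi-6\leq K^2\leq\frac52\chi-11$, and in \cite{BL2} they gave sequences of examples approaching the line $K^2=4\chi$. Other genus $2$ fibrations with $\rho=h^{1,1}$ appear in \cite{AS}, and \cite{Beauville2} is a survey of the maximal case. For an intermediate value it is not enough to exhibit many curves, since one must also show that there are no further algebraic classes. Our main result determines all the values.

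\begin{Theorem}\label{Main}
Let $\chi\geq 4$ and $0\leq k\leq 2\chi$ be integers and set $K^2=2\chi-6+k$. There exists a regular minimal surface of general type with invariants $(K^2,\chi)$, with a genus $2$ fibration and with Picard number $\rho$ if and only if
\[
k+2\leq\rho\leq 10\chi-K^2 .
\]
\end{Theorem}

Close to the Noether line the fibration always exists, by results of Beauville and Xiao. This gives:

\begin{Theorem}\label{Region}
Let $\chi\geq 12$ and $2\chi-6\leq K^2<\frac83(\chi-4)$. The Picard numbers of the regular minimal surfaces of general type with invariants $(K^2,\chi)$ are exactly the integers $\rho$ such that $K^2-2\chi+8\leq\rho\leq 10\chi-K^2$.
\end{Theorem}

On the Noether line itself no value of $\chi$ has to be left out:

\begin{Theorem}\label{Noether}
Let $\chi\geq 4$. The Picard numbers of the minimal surfaces of general type with $K^2=2\chi-6$ are $1,2,\ldots,8\chi+6$ if $\chi\in\{4,7\}$, and $2,3,\ldots,8\chi+6$ otherwise.
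\end{Theorem}

If $8\nmid K^2$, the surfaces of Theorem \ref{Noether} form a single deformation class \cite{Horikawa1}. Thus Sch\"utt's problem is solved for infinitely many deformation classes of surfaces of general type, to our knowledge for the first time. If $8\mid K^2$ there are two classes, and we solve the problem for one of them (see Remark \ref{Classes}). The largest value in Theorem \ref{Main} also covers the pair $(K^2,\chi)=(11,8)$, which was left open in \cite{BL1}.

\medskip

The note is organized in the following way. Section \ref{Covers} describes the bidouble covers that we use and reduces their Picard number to those of two elliptic surfaces. Section \ref{Bounds} proves the inequality $\rho\geq k+2$ and explains how to lower the Picard number by a prescribed amount. In Section \ref{Families} this procedure is applied to two families of branch curves. Together with one further example, which needs an arithmetic argument, they prove Theorem \ref{Main}. Theorems \ref{Region} and \ref{Noether} are deduced in Section \ref{HorikawaSurfaces}.

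\medskip

\textbf{Notation and conventions.} We work over $\CC$. Linear equivalence is written $\cong$, and $F$ denotes a fiber of the Hirzebruch surface $\FF_e$. For a smooth projective surface $Y$ we set
\[
\delta(Y)=h^{1,1}(Y)-\rho(Y)\geq 0 .
\]
A property holds for \emph{very general small} $s$ if it holds for all $s$ in some disc around $0\in\CC$, with at most countably many exceptions.

\section{Bidouble covers of Hirzebruch surfaces}\label{Covers}

We refer to \cite{Catanese} and \cite{Pardini} for the theory of $\ZZ_2^2$-covers. As in \cite[Section 4]{BL1}, the three branch divisors will have degrees $3,1,1$ on the fibers of a ruling.

\begin{Definition}\label{Config}
Let $\Sigma=\FF_e$ with $e\leq 2$, and let $\chi_1,\chi_2\geq 2$ be integers with $\chi_1+\chi_2\geq5$. A configuration of type $(\chi_1,\chi_2)$ consists of two distinct sections $D_1,D_2$ of $\Sigma$ and a reduced curve $C$ with at most ADE singularities, containing neither of them, such that:
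\begin{itemize}
\item[a)] $C+D_j\cong -2K_\Sigma+(2\chi_j-4)F$ for $j=1,2$.
\item[b)] $C\cap D_1\cap D_2=\emptyset$.
\item[c)] If $D_j$ contains a singular point of $C$, then this point is a node and $D_j$ is transversal to both branches.
\end{itemize}
The configuration is plain if all the singular points of $C$ are of type $A$ and none of them lies on $D_1\cup D_2$.
\end{Definition}

Since $F$ and $D_j$ form a basis of $\mathrm{Pic}(\Sigma)$, adjunction shows that a) is equivalent to
\begin{equation}\label{eqClass}
CF=3,\qquad CD_j=D_j^2+2\chi_j .
\end{equation}
Given a configuration, we write $\chi=\chi_1+\chi_2-1$ and $k=D_1D_2$. From $D_1-D_2\cong 2(\chi_1-\chi_2)F$ we get
\begin{equation}\label{eqSquares}
D_1^2=k+2(\chi_1-\chi_2),\qquad D_2^2=k-2(\chi_1-\chi_2).
\end{equation}
Put $L_j=-K_\Sigma+(\chi_j-2)F$ for $j=1,2$ and $L_3=L_1+L_2-C$. Then $2L_j\cong C+D_j$ and $2L_3\cong D_1+D_2$, so these data define a $\ZZ_2^2$-cover $\pi\colon Z\to\Sigma$. We call the minimal resolution $X$ of $Z$ the \emph{surface of the configuration}. We denote by $E_j$ the minimal resolution of the double cover of $\Sigma$ branched along $C+D_j$.

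\begin{Proposition}\label{Invariants}
The surface $X$ is minimal of general type and has a genus $2$ fibration. Its invariants are $q(X)=0$, $\chi(\OO_X)=\chi$ and $K_X^2=2\chi-6+k$. The surface $E_j$ is a relatively minimal elliptic surface over $\PP^1$ with a section, $|K_{E_j}|$ is the pull-back of $|(\chi_j-2)F|$, and $h^{1,1}(E_j)=10\chi_j$. Moreover,
\[
\delta(X)=\delta(E_1)+\delta(E_2).
\]
\end{Proposition}

\begin{proof}
A singular point of $C$ outside $D_1\cup D_2$ gives two singular points of $Z$ of the same type. Over a point lying on two of the three branch divisors, with local equations $b_1$ and $b_2$, the cover is given by $w_1^2=b_1$, $w_2^2=b_2$. This is a point of type $A_{m-1}$ if both divisors are smooth and meet with multiplicity $m$, and a point of type $A_3$ in the situation of c) (cf. \cite[Corollary 1]{BL1}). So $Z$ has ADE singularities. The same is true of the curves $C+D_j$.

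We have $\pi_*\omega_Z=\omega_\Sigma\oplus\bigoplus_{i=1}^3\omega_\Sigma(L_i)$. Here $K_\Sigma+L_j=(\chi_j-2)F$ for $j=1,2$, while $K_\Sigma+L_3$ has degree $-1$ on $F$ and hence no cohomology. This gives $q(X)=0$, $\chi(\OO_X)=\chi$ and the assertions on $E_j$, a section being the curve over $D_j$. Next, $2K_Z\cong\pi^*P$ with
\[
P=2K_\Sigma+C+D_1+D_2\cong D_2+(2\chi_1-4)F .
\]
By \eqref{eqSquares}, $K_X^2=P^2=2\chi-6+k\geq 2$. As $PF=1$, the degree of $P$ on a section of self-intersection $-e$ is $(P^2-e)/2\geq0$. Therefore $P$ is nef and big, and $X$ is minimal of general type. The preimage of a general fiber is a $\ZZ_2^2$-cover of $\PP^1$ with five branch points, so it has genus $2$.

For a smooth projective surface $Y$, let $T(Y)\subset H^2(Y,\QQ)$ be the orthogonal complement of $NS(Y)$. It is the smallest Hodge substructure whose complexification contains $H^{2,0}(Y)$, it is a birational invariant, and $\delta(Y)=\dim T(Y)-2p_g(Y)$. If a finite group $G$ acts on $Y$ and $Y'$ is a resolution of $Y/G$, then $T(Y')=T(Y)^G$. Now $\Sigma$ and the double cover branched along $D_1+D_2$ have $p_g=0$. Decomposing under $\ZZ_2^2$ we obtain $T(X)=T(E_1)\oplus T(E_2)$, and the last formula follows.
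\end{proof}

For a plain configuration, let $\mu$ be the total Milnor number of $C$ and set
\[
\tau_j=\sum_{p\in C\cap D_j}\bigl((C\cdot D_j)_p-1\bigr).
\]
An intersection point of multiplicity $m$ is a point of type $A_{2m-1}$ of $C+D_j$. So the resolution $E_j$ has $\mu+CD_j+\tau_j$ exceptional curves, and $\rho(E_j)\geq 2+\mu+CD_j+\tau_j$. By \eqref{eqClass} this can be written as
\begin{equation}\label{eqDefect}
\delta(E_j)\leq d_j:=8\chi_j-2-D_j^2-\mu-\tau_j .
\end{equation}

\begin{Definition}
A configuration is tight if it is plain and $\delta(E_j)=d_j$ for $j=1,2$.
\end{Definition}

By Proposition \ref{Invariants} and \eqref{eqSquares}, the surface of a tight configuration has Picard number
\begin{equation}\label{eqRho}
\rho(X)=k+2+2\mu+\tau_1+\tau_2 .
\end{equation}

\section{Bounds on the Picard number}\label{Bounds}

We begin with the lower bound in Theorem \ref{Main}. It reflects Horikawa's description of $K^2-2\chi+6$ as a sum of contributions of singular fibers \cite{Horikawa2}. The following proof avoids the classification of those fibers.

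\begin{Proposition}\label{Lower}
Let $X$ be a regular minimal surface of general type with a genus $2$ fibration, and let $k=K_X^2-2\chi(\OO_X)+6$. Then $\rho(X)\geq k+2$.
\end{Proposition}

\begin{proof}
The base of the fibration is $\PP^1$, and the hyperelliptic involutions of the fibers define an involution $\iota$ of $X$ with rational quotient. Its fixed locus consists of a smooth curve $R$ and $\varepsilon$ isolated points. The involution acts as $-1$ on $H^2(\OO_X)$. It acts trivially on $H^0(2K_X)$, because it does so on the bicanonical forms of a general fiber. The holomorphic Lefschetz formula \cite{AtiyahSinger} for $\OO_X$ and for $2K_X$ reads
\[
4\bigl(2-\chi(\OO_X)\bigr)=\varepsilon-K_XR,\qquad 4\bigl(K_X^2+\chi(\OO_X)\bigr)=\varepsilon+3K_XR .
\]
Hence $\varepsilon=k$.

Let $\hat X$ be the blow-up of $X$ at the isolated fixed points. The quotient $W=\hat X/\iota$ is smooth and is ruled over $\PP^1$, with general fiber $F$. The exceptional curves give disjoint $(-2)$-curves $N_1,\ldots,N_k$ contained in fibers of $W$. They are connected components of the branch divisor of $\hat X\to W$. Writing the class of this divisor as $2L$, we have $LN_i=-1$ and $LF=3$.

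The surface $W$ is obtained from a Hirzebruch surface, with the same ruling, by $r$ blow-ups. Let $e_1,\ldots,e_r$ be the total exceptional classes. Since $N_iF=0$ and $N_i^2=-2$, each $N_i$ has the form $m_iF\pm e_a\pm e_b$ with $a\neq b$. As $N_iN_j=0$ for $i\neq j$, the corresponding pairs $\{a,b\}$ are disjoint or equal. If they were equal, we would have $N_i+N_j\cong mF\pm 2e_c$ for some $m$ and $c$. Intersecting with $K_W$ gives $m=\mp1$. Then $L(N_i+N_j)$ would be odd, but it equals $-2$. So the pairs are disjoint and $r\geq 2k$. We conclude that $\rho(X)+k=\rho(\hat X)\geq\rho(W)\geq 2k+2$.
\end{proof}

Upper bounds will come from the next lemma. The strategy of deforming a surface of known Picard number so that a controlled number of classes is lost is due, in a $p$-adic setting, to Sch\"utt \cite[Section 4]{Schutt}. Here the loss is detected by the periods of vanishing cycles. We say that a singular point of the central fiber of a family \emph{breaks} if the singular points close to it on the nearby fibers have smaller total Milnor number.

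\begin{Lemma}\label{Drop}
Let $\{Y_s\}$ be a flat proper family, over a disc, of projective surfaces with ADE singularities, and let $\tilde Y_s$ be the minimal resolution of $Y_s$. Let $p_1,\ldots,p_m$ be singular points of type $A$ of $Y_0$ which break and which impose independent conditions on $H^0(K_{Y_0})$. Then $\delta(\tilde Y_s)\geq\delta(\tilde Y_0)+m$ for very general small $s$.
\end{Lemma}

\begin{proof}
After shrinking the disc and making a finite base change, the surfaces $\tilde Y_s$ form a smooth family \cite[Theorem 4.28]{KM}. In particular their Hodge numbers are constant, and we may identify all the groups $H_2(\tilde Y_s,\QQ)=H^2(\tilde Y_s,\QQ)$. A rational class has type $(1,1)$ either for all $s$ or for a discrete set of $s$. Hence $NS(\tilde Y_s)_\QQ\subset NS(\tilde Y_0)_\QQ$ for very general small $s$. It suffices to find an $m$-dimensional subspace of $NS(\tilde Y_0)_\QQ$ meeting $NS(\tilde Y_s)_\QQ$ trivially.

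Near $p_i$ the family is given by $uv=P_i(z,s)$, where $P_i$ is a monic polynomial in $z$ and $P_i(z,0)$ is a power of $z$. Since $p_i$ breaks, $P_i(\cdot,s)$ has at least two distinct roots for small $s\neq0$. Choose two of them, $z_i'$ and $z_i''$, with no other root on the segment joining them. The set
\[
\Gamma_i=\{z\in[z_i',z_i''],\ |u|=|v|\}\subset Y_s
\]
is a sphere, and only its poles can be singular points of $Y_s$. The exceptional fibers are simply connected, so after adding chains contained in them $\Gamma_i$ lifts to a cycle $\gamma_i$ on $\tilde Y_s$. This cycle lies over a small neighborhood of $p_i$. Its class on $\tilde Y_0$ is therefore a combination of the exceptional curves over $p_i$, and $\gamma_i\in NS(\tilde Y_0)_\QQ$.

Since $p_g$ is constant, the sections of $K_{Y_0}$ extend to relative $2$-forms. Choose such forms $\omega_1,\ldots,\omega_m$ with $\omega_l=g_{li}\,\frac{du}{u}\wedge dz$ near $p_i$, where $(g_{li}(p_i))$ is the identity matrix. As $s\to 0$ the sphere $\Gamma_i$ shrinks to $p_i$. Hence, for a suitable orientation,
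\[
\int_{\gamma_i}\omega_l=\int_{\Gamma_i}\omega_l=2\pi\sqrt{-1}\,(z_i''-z_i')\bigl(g_{li}(p_i)+o(1)\bigr).
\]
This matrix of periods is invertible for small $s\neq0$. So the $\gamma_i$ are independent, and no non-zero combination of them is algebraic on $\tilde Y_s$.
\end{proof}

Let $T_p$ denote the Tjurina algebra of a reduced curve $C\subset\Sigma$ at a singular point $p$. We say that $C$ is \emph{versal} if the restriction map $H^0(\OO_\Sigma(C))\to\bigoplus_pT_p$ is surjective. In that case a neighborhood of $C$ in $|C|$ maps submersively to the product of the semiuniversal deformation spaces of the singular points, so these points can be deformed independently. By Nakayama's lemma, the curves of $|C|$ close to a versal one are versal.

\begin{Lemma}\label{Steps}
Let $(C,D_1,D_2)$ be a tight configuration.
\begin{itemize}
\item[i)] If $1\leq\tau_j\leq D_j^2+1$, a small deformation of $D_j$ gives a tight configuration in which $\tau_j$ has decreased by one.
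\item[ii)] If $C$ is versal, $\mu\geq1$, $(\tau_1,\tau_2)=(1,0)$ and $D_1^2\geq0$, a small deformation of $C$ and $D_1$ gives a tight configuration in which $\mu$ has decreased by one and $(\tau_1,\tau_2)=(1,0)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Small deformations of a plain configuration are plain, and transversal intersections remain transversal.

i) At a point $p$ of intersection multiplicity $m_p\geq2$, the scheme $C\cap D_j$ is $\{t^{m_p}=0\}$. Its semiuniversal deformation has tangent space $\OO_{D_j,p}/(t^{m_p-1})$. Moving $D_j$ in $|D_j|$ gives a map to the product of these deformation spaces, whose differential is the restriction
\[
H^0(\OO_{D_j}(D_j))\longrightarrow\bigoplus_p\OO_{D_j,p}/(t^{m_p-1}).
\]
It is surjective, because $D_j$ is rational and the target has dimension $\tau_j\leq D_j^2+1$. So there is a family of sections $D_{j,s}$ along which one of these schemes becomes $\{t^{m_p-1}(t-s)=0\}$ and the others do not change. For $s\neq0$ the number $d_j$ has increased by one. In the family of double covers branched along $C+D_{j,s}$ a point of type $A_{2m_p-1}$ breaks, and the canonical system has no base points. By Lemma \ref{Drop}, $\delta(E_j)$ has increased by at least one for very general small $s$. Thus \eqref{eqDefect} is again an equality.

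ii) As $C$ is versal, there is a family $C_s$ along which one point of type $A_n$ becomes a point of type $A_{n-1}$ (or is smoothed, if $n=1$) and the other singularities are preserved. By the surjectivity proved in i) and the implicit function theorem, there is a family $D_{1,s}$ which stays simply tangent to $C_s$ at one point. Both $d_1$ and $d_2$ increase by one. We conclude as before, applying Lemma \ref{Drop} to the double covers branched along $C_s+D_{1,s}$ and along $C_s+D_2$.
\end{proof}

\begin{Proposition}\label{Descend}
Let $X$ be the surface of a tight configuration with $C$ versal, $(\tau_1,\tau_2)=(1,0)$ and $D_1^2\geq0$. Then every integer from $k+2$ to $\rho(X)$ is the Picard number of the surface of a configuration with the same type and the same $k$.
\end{Proposition}

\begin{proof}
By \eqref{eqRho}, $\rho(X)=k+3+2\mu$. Repeated use of Lemma \ref{Steps}, ii) gives the Picard numbers $k+3+2\mu'$ for $0\leq\mu'\leq\mu$. Applying Lemma \ref{Steps}, i) to each of these configurations gives $k+2+2\mu'$.
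\end{proof}

The curves from which we start will be versal by the following lemma.

\begin{Lemma}\label{Versal}
Let $C=S+S'+S''$ be the sum of three sections of $\FF_e$ with no common point. Suppose that $S$ meets $S'$ at a single point $P'$, with multiplicity $n$, that $S$ meets $S''$ at a single point $P''$, with multiplicity $n'$, and that $S'$ and $S''$ meet transversally at $m$ points. If $|n-n'|\leq1$, $m\leq2$ and $m<\min(n,n')$, then $C$ is versal.
\end{Lemma}

\begin{proof}
The difference of two sections is equivalent to a multiple of $F$. Hence
\[
S\cong S'+(n'-m)F\cong S''+(n-m)F,\qquad S'^2=m+n-n',\qquad S''^2=m+n'-n .
\]
If $m>0$, the divisor $C-F\cong 2S'+S''+(n'-m-1)F$ is nef, hence globally generated. The points of $S'\cap S''$ are at most two nodes on distinct fibers, so $H^0(\OO(C))$ surjects onto the sum of their Tjurina algebras. By symmetry, it remains to show that the sections which vanish in $T_p$ for all $p\neq P'$ surject onto $T_{P'}$.

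Choose coordinates $(t,x)$ at $P'$, with $t$ a coordinate on the base, such that $S'=\{x=0\}$ and $S=\{x=t^n\}$. Then $T_{P'}=\CC\{t,x\}/(2x-t^n,\,xt^{n-1})$. In this algebra $x^2=0$, the ideal $(x)$ is spanned by the elements $xt^i$ with $i\leq n-2$, and $T_{P'}/(x)=\CC[t]/(t^n)$. In the same way, the square of an equation of $S''$ vanishes in $T_{P''}$. It also vanishes at the points of $S'\cap S''$, and it is a unit at $P'$. So it suffices to prove that $H^0(\OO(M))\to T_{P'}$ is surjective, where $M=C-2S''\cong S'+(n-m)F$. Consider the exact sequence
\[
0\to H^0(\OO((n-m)F))\to H^0(\OO(M))\to H^0(\OO_{S'}(M))\to0 .
\]
The first term surjects onto $(x)$ because $n-m\geq n-2$. The last one surjects onto $T_{P'}/(x)$ because $MS'=2n-n'\geq n-1$.
\end{proof}

\section{Two families of configurations}\label{Families}

In both families $C$ is the sum of three sections with two points of very high contact. The surface $E_j$ is then governed by the cross-ratio of these sections and $D_j$. We choose $D_j$ so that this cross-ratio is branched only over $0,1,\infty$. This makes the Picard number of $E_j$ maximal, as for the elliptic surfaces of Shioda \cite{Shioda} and Nori \cite{Nori}. After that we deform until Proposition \ref{Descend} applies.

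We say that an integer $\delta$ is \emph{attained} for $(\chi,k)$ if $\delta=\delta(X)$ for the surface $X$ of some configuration with these values of $\chi$ and $k$. The Picard number $k+2$ corresponds to $\delta=8\chi+4-2k$.

\begin{Theorem}\label{First}
Let $\chi\geq4$ and $0\leq k\leq2\chi$, and suppose that $\chi$ is odd or $k\geq2$. Then every $\delta$ with $0\leq\delta\leq8\chi+4-2k$ is attained.
\end{Theorem}

\begin{Theorem}\label{Second}
Let $\chi\geq4$ be even and let $k\in\{0,1\}$. Then every $\delta$ with $0\leq\delta\leq8\chi+4-2k$ is attained.
\end{Theorem}

We first deduce the main result from these two statements.

\begin{proof}[Proof of Theorem \ref{Main}]
The inequalities are necessary by Proposition \ref{Lower} and because $h^{1,1}=10\chi-K^2$. They are sufficient by Theorems \ref{First} and \ref{Second} and Proposition \ref{Invariants}.
\end{proof}

\subsection{The first family}

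\begin{Lemma}\label{Belyi}
Let $N\geq4$ and $N\geq n\geq n'\geq1$, with $n-n'\leq1$. There is a rational function $\varphi(t)$ of degree $N$, unramified outside $\varphi^{-1}\{0,1,\infty\}$, with a zero of order exactly $n$ at $t=0$ and a pole of order exactly $n'$ at $t=\infty$.
\end{Lemma}

\begin{proof}
By the Riemann existence theorem (see \cite[Chapter 2]{LZ}) it suffices to draw a connected bipartite plane graph with $N$ edges, a black vertex $v$ of degree $n$ and a white vertex $v'$ of degree $n'$. The black vertices, the white vertices and the faces correspond to the points over $0$, $\infty$ and $1$ respectively.

If $N\leq n+1$, then $1\leq n+n'-N\leq n'$. Join $v$ and $v'$ by $n+n'-N$ edges and complete their degrees with pendant edges. If $N\geq n+2$, join $v$ and $v'$ by $n'-1$ edges and by a path of length three. Then attach $n-n'$ pendant edges to $v$, and $N-n-2$ pendant edges to an inner vertex of the path.
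\end{proof}

\begin{proof}[Proof of Theorem \ref{First}]
Write
\[
\chi+1=\chi_1+\chi_2,\qquad 2\chi+2-k=n+n',\qquad\text{with } \chi_1-\chi_2,\ n-n'\in\{0,1\}.
\]
The hypotheses give $n'\geq1$, $\chi_2\geq2$ and $2\chi_2\geq n$. Let $\Sigma=\FF_{n-n'}$ be obtained by gluing two copies of $\CC\times\PP^1$ through $(t',x')=(1/t,\,t^{n-n'}/x)$. Consider
\[
S'=\{x=0\},\qquad S''=\{x=\infty\},\qquad S=\{x=t^n\},\qquad C=S+S'+S''.
\]
In the second chart $S''=\{x'=0\}$ and $S=\{x'=t'^{\,n'}\}$. So the singular set of $C$ consists of:
\begin{itemize}
\item One point of type $A_{2n-1}$ over $t=0$.
\item One point of type $A_{2n'-1}$ over $t=\infty$.
\end{itemize}
Thus $\mu=2(n+n')-2$, and $C$ is versal by Lemma \ref{Versal}.

Let $\varphi_j$ be given by Lemma \ref{Belyi} with $N=2\chi_j$, and let $D_j$ be the section $\{x=t^n/\varphi_j(t)\}$. It does not meet $C$ over $t=0$ or $t=\infty$. Over $\CC^*$ it meets $S''$, $S$ and $S'$ where $\varphi_j$ takes the values $0$, $1$ and $\infty$ respectively, and the intersection multiplicities are the ramification indices. Hence
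\[
D_jS''=2\chi_j-n,\qquad D_jS=2\chi_j,\qquad D_jS'=2\chi_j-n' .
\]
From $(D_j-S')(D_j-S'')=0$ we get $D_j^2=4\chi_j-n-n'\geq0$, so \eqref{eqClass} holds. After replacing $\varphi_2(t)$ by $\varphi_2(ct)$ for a general constant $c$, the sets $C\cap D_1$ and $C\cap D_2$ are disjoint. We obtain a plain configuration of type $(\chi_1,\chi_2)$, and $D_1D_2=(D_1^2+D_2^2)/2=k$. The Riemann--Hurwitz formula gives
\[
\tau_j=(4\chi_j-2)-(n-1)-(n'-1)=D_j^2 .
\]
Substituting in \eqref{eqDefect} we find $d_1=d_2=0$. Therefore the configuration is tight and $\delta=0$ is attained.

Suppose that $k\geq1$. Then $\tau_1\geq\tau_2\geq0$ and $\tau_1+\tau_2=2k$. By Lemma \ref{Steps}, i) we can pass from $(\tau_1,\tau_2)$ to $(1,0)$ one unit at a time, through tight configurations. This attains $\delta=1,\ldots,2k-1$, and Proposition \ref{Descend} gives the remaining values.

Suppose that $k=0$. Then $\chi$ is odd, $n=n'=\chi+1$, and $D_1,D_2$ are of the form $\{x=\text{constant}\}$. Let $C_s$ be obtained by replacing $S$ with $\{x=t^{n-1}(t-s)\}$. The point over $t=0$ breaks into points of types $A_{2n-3}$ and $A_1$, so $\mu$ decreases by one. Fix a very general small $s$. By Lemma \ref{Drop} and \eqref{eqDefect}, the double cover branched along $C_s+D_2$ has $\delta(E_2)=d_2=1$. Now replace $D_1$ by $\{x=c\}$, where $c$ is the non-zero critical value of $t^{n-1}(t-s)$. The configuration $(C_s,D_1,D_2)$ is plain, with $\tau_1\geq1$ and $0\leq\delta(E_1)\leq d_1=1-\tau_1$. So it is tight, $(\tau_1,\tau_2)=(1,0)$ and $\delta=1$. The curve $C_s$ is versal, and Proposition \ref{Descend} finishes the proof.
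\end{proof}

\subsection{The second family}

We will use standard facts on elliptic surfaces, for which we refer to \cite{SS}. Let $\varphi=u/v$, where $u,v$ are coprime binary forms of even degree $N\geq 4$. The Weierstrass surface
\begin{equation}\label{eqLegendre}
y^2=x(x-u)(x-v)
\end{equation}
has a singularity of type $A_{2\nu-1}$ for each point of $\varphi^{-1}\{0,1,\infty\}$ of multiplicity $\nu$. Its minimal resolution $L(\varphi)$ is a semistable elliptic surface with $h^{1,1}=5N$. Counting the exceptional curves, a section and a fiber, we get
\begin{equation}\label{eqR}
\delta(L(\varphi))\leq r(\varphi):=\#\varphi^{-1}\{0,1,\infty\}-N-2 .
\end{equation}

\begin{Remark}\label{Twist}
Suppose that, in a configuration, $C$ is the sum of three sections and possibly some fibers, and that the cross-ratio $\varphi(t)$ of these sections and $D_j$ is not constant. Then the generic fiber of $E_j$ is a quadratic twist of $y^2=x(x-1)(x-\varphi)$. A fiber of $E_j$ is additive exactly when the corresponding fiber of $\Sigma$ is contained in $C$ or passes through a point common to three of the four sections. At each point of $\PP^1$ exactly one of the two local quadratic twists is semistable, and $\PP^1$ has no connected \'etale double cover. So $E_j$ is determined by $\varphi$ and the position of its additive fibers. In particular, $E_j=L(\varphi)$ if there are none.
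\end{Remark}

\begin{proof}[Proof of Theorem \ref{Second}]
Put $b=\chi$ and $m=2-k$. Let $g=t^2-1$ if $k=0$ and $g=t-1$ if $k=1$. Since $b$ is even, $g$ divides $t^b-1$. Let $\Sigma=\FF_m$, with charts related by $(t',x')=(1/t,\,x/t^m)$, and consider
\begin{equation}\label{eqSecond}
S'=\{x=0\},\qquad S''=\{x=g\},\qquad S=\Bigl\{x=\frac{g\,t^b}{t^b-1}\Bigr\},\qquad D_2=\{x=\infty\}.
\end{equation}
The singular set of $C=S+S'+S''$ consists of:
\begin{itemize}
\item One point of type $A_{2b-1}$ at $(t,x)=(0,0)$, where $S$ meets $S'$.
\item One point of type $A_{2b-1}$ at $(t',x')=(0,1)$, where $S$ meets $S''$.
\item The $m$ nodes $\{g=x=0\}$, where $S'$ meets $S''$.
\end{itemize}
Thus $\mu=4b-2+m$, and $C$ is versal by Lemma \ref{Versal}. For $s\in\CC$ and a polynomial $\ell(t)$ of degree $k$, set
\[
B=(t-s)^2+g\ell,\qquad D_1=\Bigl\{x=\frac{B}{\ell}\Bigr\}=\Bigl\{x=g+\frac{(t-s)^2}{\ell}\Bigr\}.
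\]
We start from $s=0$ and from
\[
\ell=-1,\ \ B=1\quad\text{if }k=0,\qquad\qquad \ell=b+1-t,\ \ B=(b+2)t-(b+1)\quad\text{if }k=1 .
\]
For these values $D_1$ avoids the singular points of $C$. It is disjoint from $D_2$ if $k=0$. If $k=1$ it meets $D_2$ only over $t=b+1$, whereas $C$ meets $D_2$ over roots of unity. We have $D_1\cong S'+kF$, $S''\cong S'$ and $S\cong S'+(b-m)F$, so
\[
D_1D_2=k,\qquad D_1^2=4-m,\qquad CD_1=b+6-m,\qquad D_2^2=-m,\qquad CD_2=b-m .
\]
Hence, for all $(s,\ell)$ close to the starting values, $(C,D_1,D_2)$ is a plain configuration of type $(\frac b2+1,\frac b2)$. Formula \eqref{eqDefect} gives
\[
d_1=4-\tau_1,\qquad d_2=-\tau_2 .
\]
It follows that $\tau_2=\delta(E_2)=0$ and $\delta(X)=\delta(E_1)$. By Remark \ref{Twist}, $E_1=L(\varphi)$ with
\[
\varphi=t^b\,\frac{x-g}{x}\Big|_{D_1}=\frac{t^b(t-s)^2}{B}.
\]
This function has degree $b+2$. At the starting values, the multiple points of $\varphi^{-1}\{0,1,\infty\}$ are $t=0$ with multiplicity $b+2$, $t=\infty$ with multiplicity $b+2-k$ and, if $k=1$, the point $t=1$ with multiplicity $2$. So $r(\varphi)=0$, and $\delta=0$ is attained.

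We now make the following deformations one after the other, each time by a very general small amount.
\begin{itemize}
\item[1)] If $k=1$, vary the constant term of $\ell$. The double root $t=1$ of $\varphi-1$ splits, and $r(\varphi)=1$.
\item[2)] Vary $s$. The zero at $t=0$ splits into zeros of orders $b$ and $2$. If $k=0$, then $B=1+s^2-2st$ and the pole at $\infty$ also splits in two. In both cases $r(\varphi)=2$.
\item[3)] Vary the leading coefficient of $\ell$. Then $B$ becomes quadratic, a simple pole splits off from $\infty$, and $r(\varphi)=3$.
\end{itemize}
Each splitting breaks one singular point of the surface \eqref{eqLegendre}. As $\chi_1\geq3$, two points on distinct fibers impose independent conditions on its canonical system. By Lemma \ref{Drop} and \eqref{eqR}, $\delta(E_1)=r(\varphi)$ after each step.

In the last configuration $D_1$ is tangent to $S''$ over $t=s$, and $3=\delta(E_1)\leq4-\tau_1$. Hence it is tight with $(\tau_1,\tau_2)=(1,0)$, and Proposition \ref{Descend} attains every $\delta$ from $3$ to $8\chi+4-2k$. The only case not yet covered is $k=0$, $\delta=1$, which is Lemma \ref{Last} below.
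\end{proof}

\subsection{The remaining value}

The last example is not obtained by deforming one with larger Picard number. Its Picard number will be bounded by a $2$-descent.

\begin{Lemma}\label{Descent}
Let $a\geq5$ be prime to $6$, let $\eta\in\{0,1\}$ and $d\in\QQ^*$, and put $w=d(t+1)(t-1)^\eta$. Then the elliptic curve $y^2=x(x-w)(x-wt^a)$ has rank $0$ over $\QQ(t)$.
\end{Lemma}

\begin{proof}
We write $\sim$ for equality up to squares. Let $\zeta\neq1$ be an $a$-th root of unity. Its order $m$ is odd and at least $5$. In $\QQ(\zeta)$ every power of $\zeta$ is a square and $-1$ is not. We claim that
\begin{equation}\label{eqCyc}
\text{if } c\in\QQ^* \text{ and } c(\zeta-1)^l(\zeta+1)^{l'} \text{ is a square in }\QQ(\zeta),\text{ then } l \text{ and } l' \text{ are even.}
\end{equation}
Indeed, write $\zeta=\theta^2$ with $\theta$ of order $m$, so that $c(\theta-\theta^{-1})^l(\theta+\theta^{-1})^{l'}=z^2$ for some $z\in\QQ(\zeta)$. If $l$ is odd, then $(\bar z/z)^2=-1$, which is impossible. If $l$ is even, then $\bar z=\pm z$, so $z^2$ is totally positive or totally negative. But $\theta+\theta^{-1}$ has the conjugates $2\cos\frac{2\pi}{m}>0$ and $2\cos\frac{(m-1)\pi}{m}<0$. Hence $l'$ is even, and \eqref{eqCyc} is proved.

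The map
\[
(x,y)\longmapsto(\alpha,\beta,\gamma)=(x,\ x-w,\ x-wt^a)
\]
induces an injective homomorphism from the Mordell--Weil group modulo $2$ to the group of triples of square classes of $\QQ(t)^*$ with trivial product \cite[Section X.1]{Silverman}. Suppose that the rank is positive. Then the image has at least $8$ elements, while the parities of the three valuations at $t=-1$ take at most $4$ values. So there is a point of infinite order for which $\alpha,\beta,\gamma$ are not all squares but all have even valuation at $t=-1$. We examine this point at each finite place $v$. If $v(x)<0$, the ratios of $\alpha,\beta,\gamma$ are congruent to $1$, and so all three are squares in the completion. If one of the roots $0,w,wt^a$ differs from the other two modulo $v$, the corresponding factor has even valuation.

\emph{The place $t=-1$.} The differences of the three roots have valuation $1$. If $v(x)>0$, two of $\alpha,\beta,\gamma$ would have valuation $1$. Hence $v(x)\leq0$, the ratios of $\alpha,\beta,\gamma$ are congruent to $1$, and all three are local squares. It follows that $\alpha\sim c\,t^i(t-1)^l$ with $c\in\QQ^*$ and $i,l\in\{0,1\}$.

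\emph{The places $t=\zeta$.} If $v(\beta)>0$, then $\alpha w$ is a local square. So $cd(\zeta-1)^{l+\eta}(\zeta+1)$ is a square in $\QQ(\zeta)$, against \eqref{eqCyc}. Hence $v(\beta)\leq0$. Then $v(\beta)$ is even and $\gamma/\beta$ is congruent to $1$, so $\alpha$ is a local square. By \eqref{eqCyc}, $l=0$. The condition at $t=-1$ now gives $\alpha\sim(-t)^i$, and the condition at $\zeta$ gives $i=0$.

Thus $x$ is a square in $\QQ(t)$ and $\beta\sim\gamma$ is not. The only finite place where $\beta$ can have odd valuation is $t=1$. As $\beta$ is a local square at $t=-1$, we conclude that
\begin{equation}\label{eqBeta}
\beta\sim\gamma\sim-2(t-1).
\end{equation}

\emph{The places $t=\infty$ and $t=1$.} The degree of $x$ is even and that of $\beta$ is odd, so $\deg x\leq\deg w$. The leading term of $\gamma$ is therefore $-d\,t^{a+1+\eta}$. Comparing with \eqref{eqBeta} gives $\eta=1$ and $d\sim2$. At $t=1$ we then have $v(w)=1$, with $v(x)$ even and $v(\beta)$ odd. So $v(x)\geq2$, and the lowest term of $\beta$ is $-2d(t-1)$. Now \eqref{eqBeta} gives $d\sim1$, a contradiction.
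\end{proof}

\begin{Lemma}\label{Last}
If $\chi\geq4$ is even and $k=0$, then $\delta=1$ is attained.
\end{Lemma}

\begin{proof}
Let $\eta=1$ if $3\mid\chi+1$ and $\eta=0$ otherwise. Put $b=\chi-2\eta$ and $a=b+1$. Then $a\geq5$ is prime to $6$. On $\FF_2$ take the sections \eqref{eqSecond} with this $b$ and $g=t^2-1$. Denote by $F_1$ and $F_\infty$ the fibers over $t=1$ and $t=\infty$, and set
\[
C=S+S'+S''+\eta(F_1+F_\infty),\qquad D_1=\{x=-t-1\}.
\]
If $\eta=1$, the fibers turn two singular points of $S+S'+S''$ into points of types $D_4$ and $D_{2b+2}$, and they add the nodes $S\cap F_1$ and $S'\cap F_\infty$. The section $D_2$ avoids $D_1$ and all the singular points of $C$. The singular points of $C$ on $D_1$ are the node $(t,x)=(-1,0)$ and, if $\eta=1$, the node $S'\cap F_\infty$. At each of them $D_1$ is transversal to both branches. So we have a configuration of type $(\frac b2+1+\eta,\frac b2+\eta)$, with the given $\chi$ and with $k=0$.

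The cross-ratio $t^b(x-g)/x$ equals $t^a$ on $D_1$ and $t^b$ on $D_2$. By Remark \ref{Twist}, the generic fiber of $E_1$ is the curve of Lemma \ref{Descent} with $d=1$, and that of $E_2$ is the twist of $y^2=x(x-1)(x-t^b)$ by $(t-1)^\eta$. For $\eta=0$ the singular fibers are:
\begin{itemize}
\item For $E_1$: $I_{2a}$ over $0$ and $\infty$, $I_2$ over the $a$-th roots of unity, and $I_0^*$ over $-1$.
\item For $E_2$: $I_{2b}$ over $0$ and $\infty$, and $I_2$ over the $b$-th roots of unity.
\end{itemize}
For $\eta=1$ the fibers $I_\nu$ over $1$ and $\infty$ become $I_\nu^*$, and each of them gains five components. The zero section and the components of the fibers thus span sublattices of ranks
\[
5a+4+10\eta=h^{1,1}(E_1)-1\qquad\text{and}\qquad 5b+10\eta=h^{1,1}(E_2).
\]
By the Shioda--Tate formula, $\delta(E_2)=0$ and $\delta(E_1)=1-r$, where $r$ is the Mordell--Weil rank of $E_1$ over $\CC(t)$, or equivalently over $\overline{\QQ}(t)$. If $r=1$, then $\mathrm{Gal}(\overline{\QQ}/\QQ)$ acts on the Mordell--Weil group modulo torsion through a character of order at most $2$. The corresponding constant quadratic twist has positive rank over $\QQ(t)$, against Lemma \ref{Descent}. Hence $r=0$ and $\delta(X)=1$.
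\end{proof}

\section{Surfaces on and near the Noether line}\label{HorikawaSurfaces}

It remains to remove the hypothesis on the fibration in the ranges of Theorems \ref{Region} and \ref{Noether}.

\begin{proof}[Proof of Theorem \ref{Region}]
The pair $(K^2,\chi)$ lies in the range of Theorem \ref{Main}, so it suffices to show that a regular minimal surface of general type $X$ with these invariants has a genus $2$ fibration. We have $K^2<3p_g-7$. By \cite[Th\'eor\`eme 5.5]{Beauville1}, the canonical map of such a surface has degree $2$ onto a ruled surface. This ruled surface is rational because $q(X)=0$, so $X$ has a linear pencil of hyperelliptic curves. By \cite[Theorem 1]{Xiao} (see also \cite[Section 1]{RS}), a minimal surface of general type with such a pencil and with
\[
\chi>(2g-1)(g+1)+2,\qquad K^2<\frac{4g}{g+1}(\chi-g-2)
\]
has a pencil of hyperelliptic curves of genus at most $g$. Taking $g=2$, we obtain a pencil whose general member $M$ has geometric genus $2$. If it had base points, adjunction would give $K_XM=M^2=1$, and the Hodge index theorem would give $K^2\leq1$. So the pencil is a fibration.
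\end{proof}

\begin{proof}[Proof of Theorem \ref{Noether}]
By \cite{Horikawa1}, a minimal surface of general type with $K^2=2\chi-6$ is regular, and either it has a genus $2$ fibration or it is the minimal resolution of a double plane branched along a curve of degree $8$ (if $\chi=4$) or $10$ (if $\chi=7$). Hence $\rho\leq h^{1,1}=8\chi+6$, and $\rho\geq2$ unless $\chi\in\{4,7\}$. The values $2,\ldots,8\chi+6$ occur by Theorem \ref{Main}. Finally, a very general double plane with branch curve of degree $8$ or $10$ has $\rho=1$ by \cite{Buium}.
\end{proof}

\begin{Remark}\label{Classes}
By \cite{Horikawa1}, the Horikawa surfaces with $8\mid K^2$ form two deformation classes. One of them contains the surfaces whose canonical image is $\PP^1\times\PP^1$, and all its members have a genus $2$ fibration. In this case $\chi$ is odd, so our examples have $\chi_1=\chi_2$. The direct image of $\omega_X$ on $\PP^1$ is then $\OO(\chi_1-2)^{\oplus2}$, and the canonical image is $\PP^1\times\PP^1$. The Picard numbers in this deformation class are therefore exactly $2,\ldots,8\chi+6$.
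\end{Remark}

\begin{Remark}
Two natural questions are not answered here:
\begin{itemize}
\item Which Picard numbers occur in the other deformation class of Horikawa surfaces with $8\mid K^2$? In particular, does $h^{1,1}-1$ always occur?
\item Proposition \ref{Lower} holds for all values of $K^2$. For which pairs with $K^2>4\chi-6$ does Theorem \ref{Main} remain true?
\end{itemize}
\end{Remark}

\end{document}
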